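\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FC}{\overline{FC}}
\newcommand{\cS}{\mathcal S}
\newcommand{\sub}{\subseteq}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title[The Choquet-Deny theorem on totally disconnected groups]
{An elementary proof of the Jaworski-Raja criterion for the Choquet-Deny
theorem on totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B15, 43A05, 22D05, 22D45}

\begin{abstract}
Jaworski and Raja proved that a totally disconnected generalized $\FC$-group,
or a metrizable compactly generated totally disconnected locally compact
metabelian group, satisfies the Choquet-Deny theorem exactly when it is distal
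and of polynomial growth, and that measures with two-point support suffice to
test this. We give a short proof, based on the question whether some compact
subgroup is conjugate to a proper subgroup of itself. It uses no tidy
subgroups, no scale function, no limits of measures, and no reduction to
metrizable groups. A single argument treats both classes, together with all
compactly generated totally disconnected locally compact solvable groups. It
also yields the characterizations by distal elements, by contraction
subgroups, and by the SIN property.
\end{abstract}

\maketitle

\section{Introduction}

Given a locally compact group $G$ and a regular Borel probability measure
$\mu$ on it, the bounded Borel solutions of the equation
\begin{equation}\label{harm}
h(x)=\int_G h(xy)\,\mu(dy),\qquad x\in G,
\end{equation}
are known as $\mu$-\emph{harmonic} functions. Write $G_\mu$ for the closed
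subgroup generated by the support of $\mu$. As in \cite{JR}, we call $\mu$ a
\emph{Choquet-Deny measure} when each bounded continuous solution of
\eqref{harm} satisfies $h(xy)=h(x)$ for all $x\in G$ and $y\in G_\mu$. The
\emph{Choquet-Deny theorem holds for} $G$ when every $\mu$ has this property,
whether or not $G_\mu=G$.

Choquet and Deny \cite{CD} established the theorem for abelian groups. Among
finitely generated groups it holds for the virtually nilpotent ones
\cite{DM,J94} and for no others \cite{FHTV}. For connected Lie groups and
measures with $G_\mu=G$, the classification was obtained recently by B\'enard
and Frisch \cite{BF}. The basic result in the totally disconnected case is the
criterion of Jaworski and Raja \cite[Theorem 3.6]{JR}. For generalized
$\FC$-groups, and for metrizable compactly generated metabelian groups, it
says that the theorem is equivalent to distality together with polynomial
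growth, and also to its own special case for measures with two-point support.

The proof in \cite{JR} passes through contraction subgroups. A nontrivial
contracted element gives a stationary measure on a homogeneous space, by way of
an infinite convolution product. The nonexistence of locally compact `strange'
groups \cite{JRW} is used to show that this measure is not invariant. When the
contraction subgroups are trivial, invariant compact open subgroups come from
theorems of Baumgartner and Willis \cite{BW} on tidy subgroups and the scale
\cite{W}. The metrizability assumption in \cite{BW} was later removed
\cite{J09,BGT}, and the results of \cite{JR} on distality have been extended
by Raja and Shah \cite{RS2} and by Reid \cite{Re}, who draw on the same
theory. We know of no other proof of the criterion itself.

Our purpose is to prove the criterion without this machinery. Say that
$z\in G$ \emph{compresses} a compact subgroup $L$ if $zLz^{-1}\subsetneq L$.
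If this never happens, compactness alone shows that each element normalizes
arbitrarily small compact open subgroups. If it does happen and
$x\in L\setminus zLz^{-1}$, then the random walk with steps $z$ and $xz$ never
forgets its first step, and a hitting probability is a nonconstant harmonic
function. The same hitting probability rules out exponential growth.
Contraction subgroups are needed only for the conditions that mention them or
distality, and there a counting argument suffices.

Apart from textbook facts, such as van Dantzig's theorem, we quote four
results. A \emph{free subsemigroup} always means one on two generators.
\begin{itemize}
\item[(A)] A finitely generated virtually nilpotent discrete group has
polynomial growth \cite{Wo} and satisfies the Choquet-Deny theorem
\cite{DM,J94}.
\item[(B)] A finitely generated solvable group without a free subsemigroup is
virtually nilpotent \cite{Ro}.
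\item[(C)] In a compactly generated locally compact group with precompact
conjugacy classes, the commutator subgroup has compact closure
\cite[Theorem 3.20]{GM}.
\item[(D)] Compactly generated locally compact groups of polynomial growth are
generalized $\FC$-groups \cite[Theorem 2]{L}.
\end{itemize}
These also underlie \cite{JR}, directly or through the results cited there.
The first two concern discrete groups only. The last two serve only to show
that the groups in question have a normal series with compact or abelian
factors. No result of \cite{JR} is assumed.

Section 2 contains the group theory and Section 3 the proof of the criterion.
The separate results on Poisson boundaries in \cite[Section 4]{JR} are not
considered here.

\section{Distal properties and compressed subgroups}

From now on $G$ is a totally disconnected locally compact Hausdorff group, so
that its compact open subgroups form a neighbourhood base at $e$. A
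\emph{discrete quotient} of $G$ is a quotient by an open normal subgroup.

The group $G$ is \emph{SIN} if it has arbitrarily small conjugation invariant
neighbourhoods of $e$ or, equivalently, arbitrarily small compact open normal
subgroups. It is \emph{distal} if no conjugacy class other than $\{e\}$ has
$e$ in its closure. An element $g$ is \emph{distal} if the same is true of the
orbits $\{g^nxg^{-n}\,;\,n\in\mathbb Z\}$. The \emph{contraction subgroup}
$C(g)$ consists of those $x$ with $g^nxg^{-n}\to e$ as $n\to\infty$. Finally,
we call $g$ \emph{equicontinuous} if it normalizes arbitrarily small compact
open subgroups.

The intersections in our first lemma are those with which Willis' tidying
procedure \cite{W} begins; compare \cite[Proposition 2.1]{JR}.

\begin{lemma}\label{equi}
If no element of $G$ compresses a compact subgroup, then every element of $G$
is equicontinuous.
\end{lemma}

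\begin{proof}
Let $\tau$ be conjugation by $g\in G$ and $U$ a compact open subgroup. The
group $L=\bigcap_{n\ge0}\tau^n(U)$ lies in $\tau(L)=\bigcap_{n\ge1}\tau^n(U)$.
Since $g^{-1}$ does not compress $L$, we have $\tau(L)=L\sub U$. By
compactness, $\bigcap_{n=1}^k\tau^n(U)\sub U$ for some $k\ge1$. So the open
subgroup $V=\bigcap_{n=0}^{k-1}\tau^n(U)$ of $U$ satisfies $\tau(V)\sub V$.
Since $g$ does not compress $V$, we have $\tau(V)=V$.
\end{proof}

The next statement is a known consequence of \cite[Theorem 3.8]{BW} and its
extensions \cite{J09}, \cite[Theorem A]{BGT}. We prove it directly. The
counting is modelled on Kitchens' proof that group shifts have finite type
\cite{K}.

\begin{lemma}\label{contr}
If $z\in G$ compresses a compact subgroup $L$, then $C(z)\ne\{e\}$.
\end{lemma}

\begin{proof}
Let $\tau$ be conjugation by $z$. Consider the closed subgroups $M$ of $L$
with $\tau(M)\sub M$ and $\tau(L)M=L$. The second condition says that $M$
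meets each of the compact cosets $\tau(L)x$, $x\in L$, so both conditions pass
to intersections of chains. By Zorn's lemma there is a minimal such $M$. It is
nontrivial because $\tau(L)\ne L$. We show that $M\sub C(z)$.

Fix an open subgroup $U$ of $M$. For $k,n\ge0$ put $M_k=\tau^k(M)$ and
\[
U_n=\{x\in M\,;\,\tau^i(x)\in U\text{ for }0\le i<n\},\qquad
d(k,n)=[M_k\cap U_n:M_k\cap U_{n+1}].
\]
Then $d(k,n)$ is the finite number of left cosets of $U$ that meet
$\tau^n(M_k\cap U_n)$. Since $M_{k+1}\sub M_k$ and
$\tau(M_k\cap U_{n+1})\sub M_k\cap U_n$, the function $d$ is nonincreasing in
each variable. If it takes its least value at $(k_0,n_0)$, it is constant for
$k\ge k_0$, $n\ge n_0$. Each of the finitely many sequences $d(\cdot,n)$,
$n<n_0$, is eventually constant as well. Hence there is a $k$ with
$d(k,n)=d(k+1,n)$ for all $n$.

The product $d(k,0)\cdots d(k,n-1)=[M_k:M_k\cap U_n]$ counts the left cosets
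of $U_n$ that meet $M_k$. The subgroup $M_{k+1}$ meets equally many, so
$M_k\sub M_{k+1}U_n$ for all $n$. By compactness
$M_k\sub M_{k+1}\bigcap_nU_n$. Applying $\tau^{-k}$, we obtain
\[
M=\tau(M)M',\quad\text{where}\quad
M'=\{x\in M\,;\,\tau^i(x)\in U\text{ for all }i\ge k\}.
\]
Now $M'$ is a closed subgroup, $\tau(M')\sub M'$, and
$\tau(L)M'=\tau(L)\tau(M)M'=L$. Minimality gives $M'=M$. Thus
$\tau^i(M)\sub U$ for all $i\ge k$, and $U$ was arbitrary.
\end{proof}

We therefore have the following implications for every $G$, the first three
being immediate from the definitions:
\begin{equation}\label{chain}
\begin{split}
G\text{ is SIN}\ &\Ra\ G\text{ is distal}\ \Ra\ \text{every }g\in G
\text{ is distal}\\
&\Ra\ C(g)=\{e\}\text{ for every }g\in G\\
&\Ra\ \text{no element compresses a compact subgroup}.
\end{split}
\end{equation}

To close the circle we use the fact that a virtually polycyclic group is a
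product $\langle g_1\rangle\cdots\langle g_r\rangle$ of finitely many cyclic
subgroups. Indeed, take for the $g_i$ left coset representatives of a
polycyclic subgroup of finite index, followed by lifts of generators of its
cyclic factors. Bounded generation of this kind has been exploited for totally
disconnected groups by Shalom and Willis \cite{SW}. The plan of working first
inside a normal subgroup comes from \cite[Proposition 2.12]{JR}.

\begin{lemma}\label{ext}
Suppose that $G$ is compactly generated and that all its elements are
equicontinuous. Let $A$ be a closed normal subgroup which is compact or
abelian. If $G/A$ is SIN and its discrete quotients are virtually polycyclic,
then $G$ is SIN.
\end{lemma}

\begin{proof}
Let $U$ be a compact open subgroup. We must find an open normal subgroup of
$G$ inside $U$.

As $G/A$ is SIN, some open normal subgroup of $G$ lies between $A$ and $UA$.
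The quotient by it is virtually polycyclic, so
$G=U\langle g_1\rangle\cdots\langle g_r\rangle A$ for suitable $g_i$. Choose
open subgroups $U\supseteq U_1\supseteq\dots\supseteq U_r$ with $U_i$
normalized by $g_i$. Being compact or abelian, $A$ has a relatively open normal
subgroup $B\sub U_r$. Conjugating $B$ successively by elements of
$A,\langle g_r\rangle,\dots,\langle g_1\rangle,U$, we stay inside
$B,U_r,\dots,U_1,U$, respectively. Hence the conjugates of $B$ generate a
subgroup $V\sub U\cap A$ which is normal in $G$ and open in $A$. Take an open
subgroup $U'\sub U$ with $U'\cap A\sub V$. After replacing $U$ by $U'V$, we may
assume that $U\cap A=V$.

Let $K$ be a compact symmetric generating set containing $e$, and put
$W=\bigcap_{k\in K}k^{-1}Uk$. Finitely many cosets $Uk$ cover $K$, so $W$ is
open. Moreover $V\sub W\sub U$. Choose an open normal subgroup $M$ of $G$ with
$A\sub M\sub WA$. Then
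\[
M\cap U\sub WA\cap U=W(A\cap U)=W.
\]
It follows that $k(M\cap U)k^{-1}\sub M\cap U$ for all $k\in K$, so $M\cap U$
is normal in $G$.
\end{proof}

Let $\cS$ denote the class of compactly generated totally disconnected locally
compact groups that have a series
\begin{equation}\label{series}
G=G_0\supseteq G_1\supseteq\dots\supseteq G_n=\{e\}
\end{equation}
of closed normal subgroups in which each factor $G_i/G_{i+1}$ is compact or
abelian.

If $G$ is compactly generated and solvable, then $G\in\cS$: use the closures of
the derived subgroups. A \emph{generalized $\FC$-group} is by definition a
locally compact group with a series \eqref{series} of closed normal subgroups
whose factors are compactly generated and have precompact conjugacy classes.
Such a group is compactly generated. By (C), inserting the closed commutator
subgroup of each factor produces a series with compact or abelian factors. So
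$\cS$ contains all totally disconnected generalized $\FC$-groups and, by (D),
every compactly generated $G$ of polynomial growth.

\begin{lemma}\label{solv}
Every discrete quotient $\Gamma$ of a group $G\in\cS$ has a finitely generated
solvable subgroup of finite index.
\end{lemma}

\begin{proof}
The images $\Gamma_i$ of the $G_i$ form a normal series of the finitely
generated group $\Gamma$, with finite or abelian factors. The elements that
act trivially by conjugation on all the finite factors form a subgroup
$\Delta$ of finite index. It is finitely generated, and the series
$(\Delta\cap\Gamma_i)$ has abelian factors.
\end{proof}

\begin{theorem}\label{sin}
Let $G\in\cS$ have only virtually polycyclic discrete quotients. If no element
of $G$ compresses a compact subgroup, then $G$ is SIN.
\end{theorem}

\begin{proof}
By Lemma \ref{equi} all elements of $G$ are equicontinuous, and this property
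passes to each $G/G_i$. Starting from the trivial group $G/G_0$, apply Lemma
\ref{ext} to $G/G_{i+1}$ and $A=G_i/G_{i+1}$ for $i=0,\dots,n-1$.
\end{proof}

\begin{remark}
This recovers \cite[Theorems 2.9 and 2.15]{JR}. For a generalized $\FC$-group
the factors of our series are compactly generated, so the group $\Delta$ above
is polycyclic and Theorem \ref{sin} applies. For a compactly generated
metabelian group, use Lemmas \ref{equi} and \ref{ext} with
$A=\overline{[G,G]}$. In both cases the five conditions in \eqref{chain} are
equivalent, whatever the growth of $G$.
\end{remark}

\section{The Choquet-Deny theorem}

All the nonconstant harmonic functions that we need come from the following
lemma. The idea of obtaining them from disjoint right ideals of a semigroup is
familiar for discrete groups; compare \cite[Theorem 3.13]{J94}.

\begin{lemma}\label{hit}
Let $a,b\in G$, and let $S$ be the semigroup generated by $e$, $a$, and $b$.
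If $UaS\cap bS=\emptyset$ for some open subgroup $U$, then
$\mu=\frac12(\delta_a+\delta_b)$ is not a Choquet-Deny measure.
\end{lemma}

\begin{proof}
Put $E=UaS$ and $(Pf)(x)=\frac12\bigl(f(xa)+f(xb)\bigr)$. Since
$Ea\cup Eb\sub E$, we have $P1_E\ge1_E$. So the functions $P^n1_E$ increase to
a function $h\colon G\to[0,1]$ with $Ph=h$. They are invariant under left
translation by $U$, hence so is $h$, and $h$ is continuous. Now $(P^n1_E)(x)$
is an average of values of $1_E$ on $xS$. Therefore $h(a)=1$ and $h(b)=0$,
although $a,b\in G_\mu$.
\end{proof}

A compressed subgroup of a shift group was used in \cite[Lemma 5.1]{RS1} to
disprove the related shifted convolution property. With Lemma \ref{hit}, any
compressed subgroup gives a counterexample supported on two points.

\begin{lemma}\label{two}
If some discrete quotient of $G$ has a free subsemigroup, or some element of
$G$ compresses a compact subgroup, then there are $a\ne b$ such that
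$\frac12(\delta_a+\delta_b)$ is not a Choquet-Deny measure.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{hit}, which itself forces $a\ne b$. In
the first case let $U$ be the kernel of the quotient map, and let $a,b$ be
lifts of the free generators.

In the second case let $L'=zLz^{-1}\subsetneq L$, pick $x\in L\setminus L'$,
and put $a=z$, $b=xz$. Denote by $Z$ the centralizer of $z$. From $zL\sub Lz$
we get $S\sub\bigcup_{n\ge0}Lz^n\sub LZ$, whence
\[
aS\sub L'Z,\qquad bS\sub xL'Z.
\]
The compact set $L'$ is disjoint from the closed set $xL'Z$. Indeed, if
$l=xl'c$ with $l,l'\in L'$ and $c\in Z$, then $c\in L$. So $c=zcz^{-1}\in L'$,
and then $x\in L'$, a contradiction. Hence $UL'\cap xL'Z=\emptyset$ for some
open subgroup $U$. As $Z$ is a group, $UL'Z\cap xL'Z=\emptyset$.
\end{proof}

The equivalence of (a), (b), and (c) below contains \cite[Theorem 3.6]{JR}.
Recall that $G$ has \emph{polynomial growth} if, for each compact
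neighbourhood $\Omega$ of $e$, the left Haar measure $\lambda(\Omega^n)$ is
bounded by a polynomial in $n$.

\begin{theorem}\label{main}
Let $G\in\cS$. In particular, $G$ may be any totally disconnected generalized
$\FC$-group, or any compactly generated totally disconnected locally compact
solvable group. Then the following are equivalent:
\begin{itemize}
\item[(a)] Every regular Borel probability measure on $G$ is a Choquet-Deny
measure.
\item[(b)] Every probability measure on $G$ with two-point support is a
Choquet-Deny measure.
\item[(c)] $G$ is a distal group of polynomial growth.
\item[(d)] No element of $G$ compresses a compact subgroup, and no discrete
quotient of $G$ has a free subsemigroup.
\item[(e)] $G$ is SIN and its discrete quotients are virtually nilpotent.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Ra$(b) is trivial, and (b)$\Ra$(d) is Lemma \ref{two}.

(c)$\Ra$(d): The first half of (d) follows from \eqref{chain}. The second half
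needs only polynomial growth. Suppose that the images of $a,b$ freely generate
a subsemigroup of a discrete quotient $G/N$. Take a compact open subgroup
$U\sub N$ and put $\Omega=\{e,a,b\}U$. Then $\Omega^n$ contains the $2^n$
disjoint cosets $wU$, where $w$ is a word of length $n$ in $a,b$. So
$\lambda(\Omega^n)\ge2^n\lambda(U)$, a contradiction.

(d)$\Ra$(e): By Lemma \ref{solv} and (B), the discrete quotients of $G$ are
virtually nilpotent. Being finitely generated, they are virtually polycyclic,
so Theorem \ref{sin} applies.

(e)$\Ra$(c): $G$ is distal by \eqref{chain}. Let $N$ be a compact open normal
subgroup and $\pi\colon G\to G/N$ the quotient map. For compact $\Omega$ the
set $\pi(\Omega)$ is finite, and
$\lambda(\Omega^n)\le\lambda(N)\,|\pi(\Omega)^n|$. By (A) this is bounded by a
polynomial in $n$.

(e)$\Ra$(a): We average as in \cite[Lemma 3.1]{JR}. Let $h$ be bounded,
continuous, and $\mu$-harmonic. With $N$ and $\pi$ as above, put
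$h_N(x)=\int_Nh(ux)\,du$, using the normalized Haar measure of $N$. This
function is $\mu$-harmonic and constant on the cosets of $N$. It thus defines
a harmonic function on $G/N$ for the image measure $\pi\mu$. Since
$\pi(G_\mu)\sub(G/N)_{\pi\mu}$, (A) gives $h_N(xy)=h_N(x)$ for $x\in G$ and
$y\in G_\mu$. As $N$ shrinks to $e$, $h_N\to h$ pointwise by continuity of
$h$. Hence $h(xy)=h(x)$.
\end{proof}

We conclude with the form of the criterion stated in the abstract of
\cite{JR}, here without metrizability.

\begin{corollary}
For a compactly generated totally disconnected locally compact group $G$ of
polynomial growth, the Choquet-Deny theorem is equivalent to each of the
following conditions: $G$ is distal; every $g\in G$ is distal; $C(g)=\{e\}$
for every $g\in G$; $G$ is SIN.
\end{corollary}

\begin{proof}
We have $G\in\cS$, and the proof of (c)$\Ra$(d) shows that the second half of
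(d) holds. So (d) is equivalent to the last condition in \eqref{chain}. By
(d)$\Ra$(e) it implies the first. All the conditions in \eqref{chain} are
therefore equivalent to (d), and hence to (a).
\end{proof}

\end{document}
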